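\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fast}{\mathrm{f}}
\newcommand{\step}[1]{\par\underline{\emph{#1}}:}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The velocity gap for phase interfaces in bistable Hamiltonian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
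\maketitle

\begin{abstract}
We ask whether a phase interface in an undamped lattice with bi-quadratic double-well potential can propagate slowly. Simulations and formal travelling wave computations have long indicated that it cannot, but rigorous results on this velocity gap cover particular speeds only.

In the first part we prove the gap for the Fermi--Pasta--Ulam and the Frenkel--Kontorova chain. A single interface that emerges from a finite-energy perturbation of a static state cannot settle down to steady motion below a threshold speed, which depends only on the lattice. Below the same threshold, no travelling wave obeys the radiation condition.

In the second part we drop the radiation condition and show that the gap then disappears from the Fermi--Pasta--Ulam chain. Arbitrarily slow waves exist, and the admissible speeds are asymptotically determined by the sign of a Hurwitz zeta function. Both parts rest on writing the nonlinear solution as a superposition of delayed discrete wave kernels.
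\end{abstract}

{\small
\noindent Keywords: \emph{bistable lattices, velocity gap, phase transition waves, dislocations, radiation condition}

\smallskip
\noindent MSC (2020): 34A33, 37K60, 74J30, 74N20

\tableofcontents}

\section{Introduction}

Hamiltonian lattices with bistable forces are basic models for the motion of dislocations \cite{AC65,KT03} and of martensitic phase boundaries \cite{SCC05,TV05}. They conserve energy, yet a moving defect feels friction because it radiates lattice waves, and a central task is to find the speeds at which it can travel. We consider the Fermi--Pasta--Ulam chain
\begin{equation}\label{eq:FPU}
\ddot u_j=\Delta\Phi'(u_j)\tag{FPU}
\end{equation}
and the Frenkel--Kontorova chain with stiffness $\omega>0$ and load $\sigma\in\R$,
\begin{equation}\label{eq:FK}
\ddot u_j=\Delta u_j-\omega^2\big(\Phi'(u_j)-\sigma\big).\tag{FK}
\end{equation}
Here $j\in\Z$, $\Delta$ is the discrete Laplacian, and
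\[
\Phi(u)=\tfrac12\min\big\{(u-1)^2,(u+1)^2\big\},\qquad \Phi'(u)=u-\sgn u .
\]
A single interface moves to the right if the $u_j$ change from negative to positive sign one after another, at times $t_1<t_2<\dots$. The simplest such solutions are \emph{travelling waves} with speed $V=1/T>0$, by which we always mean solutions of the form
\begin{equation}\label{eq:wave}
u_j(t)=U(t-jT),\qquad U\in C^1(\R)\cap L^\infty(\R),\qquad sU(s)>0\quad\text{for } s\neq0 .
\end{equation}

\bigskip\noindent
If the sign of $U$ is prescribed, the equation for $U$ is linear and can be solved by Fourier transform. The solution is not unique, and one usually selects the \emph{causal} one, in which all lattice waves are emitted by the interface; see \cite{AC65,SCC05,TV05} and the discussion in \cite{HSZ11}. One must then check that this function has the assumed sign. Numerically it does for large speeds but not for small ones, and simulations of the initial value problem show interfaces that are either pinned or fast \cite{EW77,KT03,TV05}. Similar observations have been made for sine-Gordon kinks \cite{PK84} and for lattice cracks \cite{MG95}, and the phenomenon is known as the \emph{velocity gap}.

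Most rigorous results concern fast interfaces. Waves for \eqref{eq:FPU} with speeds close to the sound speed $1$ were constructed in \cite{SZ09}, and they persist if $\Phi$ is given a small spinodal region \cite{HMSZ13}. The closest earlier work on slow interfaces is by Schwetlick, Sutton and Zimmer \cite{SSZ12}. They proved that \eqref{eq:FPU} has no single-interface wave, causal or not, for a certain range of speeds well below $1$. Rosakis and Vainchtein \cite{RV13} found slow waves for \eqref{eq:FK} in which each particle rests at $u=0$ for a while. These do not satisfy \eqref{eq:wave} and appear to be unstable. To our knowledge, two questions have remained open. Is there a gap that extends down to $V=0$, for causal waves and for the initial value problem? And does the nonexistence result of \cite{SSZ12} hold for all small speeds?

We answer the first question in the affirmative and the second in the negative. Let
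\begin{equation}\label{eq:x}
\vartheta(T):=\frac{\sqrt{T^2-1}-\arccos(1/T)}{\pi},\qquad x(T):=\vartheta(T)-\lfloor\vartheta(T)\rfloor ,
\end{equation}
and let $x_*\approx0.3027$ be the unique zero of the Hurwitz zeta function $\zeta(\frac12,\cdot)$ in $(0,1)$. The precise statements are Theorems \ref{thm:gap}, \ref{thm:existence}, \ref{thm:nonexistence} and Corollary \ref{cor:causal}.

\begin{result}\quad
\begin{enumerate}
\item \emph{Velocity gap.} For each of the lattices \eqref{eq:FPU} and \eqref{eq:FK} there is a constant $T_0$, independent of the load and of the data, with the following properties.
\begin{enumerate}
\item \emph{Initial value problem}: If a single interface starts from a finite-energy perturbation of a static state and never stops, then $t_{k+1}-t_k<T_0$ for infinitely many $k$. In particular, it cannot approach steady motion with speed $V<1/T_0$.
\item \emph{Causal waves}: There is no causal travelling wave with speed $V\le1/T_0$.
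\end{enumerate}
\item \emph{Slow waves in \eqref{eq:FPU}.} Let $\delta>0$, and let $T=1/V$ be sufficiently large.
\begin{enumerate}
\item \emph{Existence}: If $x_*+\delta\le x(T)\le1-\delta$, there is a travelling wave with speed $V$.
\item \emph{Nonexistence}: If $x(T)\le x_*-\delta$, there is none, with at most countably many exceptional values of $T$.
\end{enumerate}
The periods $T$ that admit a wave thus have asymptotic density $1-x_*\approx0.697$.
\end{enumerate}
\end{result}

Our starting point is an idea of Helmers and Herrmann \cite{HH13}, who studied the diffusive lattice $\dot u_j=\Delta\Phi'(u_j)$ with the same potential. They write a single-interface solution as a solution of the linear equation plus one delayed and shifted heat kernel per phase transition. Evaluating this formula at consecutive transitions, they bound the waiting times $t_{k+1}-t_k$ from below. We use the same decomposition with the discrete wave kernel and obtain a bound from above. For steady motion, such superpositions are equivalent to the classical Fourier solutions cited above. The argument in \cite{HH13} relies on the positivity and monotonicity of the heat kernel, which the wave kernel lacks. We replace these properties by a splitting in frequency and by positive definiteness.

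The results have the following limitations. We do not compute $T_0$, we do not exclude stick-slip motion in which fast bursts alternate with long pauses, and we do not treat smooth potentials.

In \S\ref{sec:heur} we explain the relevant mechanisms informally. The velocity gap is proved in \S\ref{sec:gap}, and \S\ref{sec:slow} deals with slow waves in \eqref{eq:FPU}. Appendix \ref{sec:kernel} collects the facts about the kernel and the classical tools that we use.

\section{Heuristic arguments}\label{sec:heur}

This section concerns \eqref{eq:FPU} and is not used in the proofs. The stress $p_j=\Phi'(u_j)$ solves the linear lattice equation, except that $p_k$ drops from $+1$ to $-1$ at time $t_k$. Each transition therefore adds the Bessel function $-2J_{2(j-k)}(2(t-t_k))$ to an ambient stress $\bar q$.

\begin{enumerate}
\item \emph{Overshoot.} Suppose that the waiting times are so long that all older kernels can be ignored. A transition then requires $\bar q\approx1$. But in that case $u_{k+1}(t_k+s)\approx-2J_2(2s)$, which becomes positive at $s\approx2.6$, so the next waiting time is short.

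\item \emph{Radiation at the band edge.} The older kernels cannot be ignored, because they decay like $t^{-1/2}$ and are not summable. The slow decay comes from waves with almost vanishing group velocity, which stay near a slow interface. They might build up and trigger transitions at a stress $\bar q<1$, or cancel the overshoot. However, each transition that they trigger takes energy out of them. They also oscillate almost periodically, so they cannot lower $u_{k+1}$ at one time without raising it at another.

\item \emph{Incoming radiation.} Without causality, half of each kernel may arrive before the transition. This gives $u_k(t_k+s)\approx\sgn(s)\,(1-J_0(2s))$, which has the correct sign. The obstruction now lies far from the interface. There the strain has mean value close to $\pm1$ and carries about $2T/\pi$ harmonics whose amplitudes add up to $1+O(T^{-1/2})$. Existence is decided by the sign of the correction.
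\end{enumerate}

\section{Rigorous analysis of the velocity gap}\label{sec:gap}

We treat both lattices at once. Write $m(D)$ for the convolution operator on $\Z$ with $2\pi$-periodic symbol $m(\kappa)$, and set
\begin{align*}
\Omega(\kappa)&=2|\sin(\kappa/2)|, & \widehat K&=1, & \calZ&=\{\pi\} &&\text{for \eqref{eq:FPU}},\\
\Omega(\kappa)&=\sqrt{\omega^2+4\sin^2(\kappa/2)}, & \widehat K&=\omega^2/\Omega^2, & \calZ&=\{0,\pi\} &&\text{for \eqref{eq:FK}}.
\end{align*}
The set $\calZ$ consists of the wave numbers with zero group velocity. The frequencies $\Omega(\beta)$, $\beta\in\calZ$, are positive and distinct. The Fourier coefficients $K_j$ of $\widehat K$ are nonnegative and even in $j$, they sum to $1$, and $K_0>0$. Both lattices now read
\begin{equation}\label{eq:both}
\ddot u=-\Omega(D)^2(p-\sigma),\qquad p:=u-K*\sgn u,
\end{equation}
where the constant $\sigma$ drops out for \eqref{eq:FPU}. The \emph{discrete wave kernel} is
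\begin{equation}\label{eq:g}
g_j(t):=\frac1{2\pi}\int_{-\pi}^{\pi}\widehat K(\kappa)\cos\big(\Omega(\kappa)t\big)\,e^{ij\kappa}\dd\kappa .
\end{equation}

\subsection{Single-interface solutions}

\begin{definition}[single-interface solution]
A function $u\in C^1([0,\infty);\ell^\infty(\Z))$ is a \emph{moving single-interface solution} if there are times $0=t_0<t_1<t_2<\dots\to\infty$ such that on each interval $(t_k,t_{k+1})$ it solves \eqref{eq:both}, with $u_j>0$ for $j\le k$ and $u_j<0$ for $j>k$.
\end{definition}

Continuity gives $u_k(t_k)=0$ for $k\ge1$. We take $p$ to be continuous from the right. By the properties of $K$, we have on $[t_k,t_{k+1})$
\begin{equation}\label{eq:sign}
p_j\ge-1\quad(j\le k),\qquad p_j\le1\quad(j>k),\qquad p_{k+1}-K_0=u_{k+1}\le0 .
\end{equation}
The next lemma is the counterpart of \cite[Corollary 3.5]{HH13}.

\begin{lemma}[decomposition of $p$]\label{lem:decomp}
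Let $q$ solve $\ddot q=-\Omega(D)^2(q-\sigma)$ with $q(0)=p(0)$ and $\dot q(0)=\dot u(0)$. Then
\[
p_j(t)=q_j(t)-2\sum_{l=1}^k g_{j-l}(t-t_l)\qquad\text{for } t_k\le t<t_{k+1}.
\]
\end{lemma}

\begin{proof}
Between two transitions, $p$ solves the same linear equation as $q$. At time $t_l$ its derivative is continuous and $p_j$ drops by $2K_{j-l}$. The kernel solves $\ddot g=-\Omega(D)^2g$ with $g(0)=K$ and $\dot g(0)=0$, so the formula follows from uniqueness in $\ell^\infty(\Z)$.
\end{proof}

We only require that the initial data do not keep sending radiation to the interface.

\begin{definition}[quiet data]\label{def:quiet}
The initial data are \emph{quiet} if there is a constant $\bar q$ such that
\[
\sup_{|j|\le t/2}|q_j(t)-\bar q|+\frac1t\sup_{j\in\Z}|q_j(t)|\to0\qquad\text{as } t\to\infty .
\]
\end{definition}

Static states have constant $p=\bar q$, with $\bar q=\sigma$ for \eqref{eq:FK}. Their finite-energy perturbations are the data with $p(0)-\bar q\in\ell^2$ and $\dot u(0)\in\Omega(D)\ell^2$. For these we have $q(t)-\bar q=\re\, e^{it\Omega(D)}\psi$ with some $\psi\in\ell^2$, so they are quiet by Lemma \ref{lem:decay}. The same lemma shows that the condition in Definition \ref{def:quiet} is not affected by adding finitely many delayed kernels to $q$.

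\subsection{Slow and fast radiation}

Fix an even function $\chi\in C^\infty(\R;[0,1])$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $0<\eta\le1/2$ and $\beta\in\calZ$, let $\chi_\beta$ be the $2\pi$-periodic function that equals $\chi((\kappa-\beta)/\eta)$ for $|\kappa-\beta|\le\pi$. We define the slow and the fast parts of the kernel by
\[
g^\beta_j(t):=\frac1{2\pi}\int_{-\pi}^\pi\chi_\beta\,\widehat K\,e^{i(j\kappa+\Omega t)}\dd\kappa,
\qquad
g^\fast:=g-\sum_{\beta\in\calZ}\re g^\beta .
\]
Since $\chi_\beta$, $\widehat K$ and $\Omega$ are even, $g^\fast$ is given by \eqref{eq:g} with the additional factor $1-\sum_\beta\chi_\beta$. In particular,
\begin{equation}\label{eq:size}
|g^\beta_j(t)|\le\eta,\qquad |g^\fast_j(t)|\le1 .
\end{equation}

\begin{lemma}[fast radiation escapes]\label{lem:fast}
For each $\eta$ there is $T_\eta$ such that
\[
|g^\fast_j(t)|\le\frac{\eta}{4m^2}\qquad\text{whenever}\quad m\ge1,\quad t\ge mT_\eta,\quad |j|\le m(1+1/\eta).
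\]
\end{lemma}

\begin{proof}
For \eqref{eq:FPU} we replace $\Omega$ by $2\sin(\kappa/2)$ on $(-\pi,\pi)$, which does not change \eqref{eq:g}. In both cases $\Omega$ is then smooth, with $|\Omega'|\ge c_\eta>0$, on the support of $1-\sum_\beta\chi_\beta$. Two integrations by parts give $|g^\fast_j(t)|\le C_\eta t^{-2}$ for $|j|\le c_\eta t/2$, and the claim follows for large $T_\eta$.
\end{proof}

\begin{lemma}[positive definiteness of the slow part]\label{lem:positive}
For any $N$ consecutive indices $k$ and any real numbers $t_k$ we have
\[
2\sum_{l<k}\re g^\beta_{k-l}(t_k-t_l)\ge-N\eta ,
\]
where the sum runs over all pairs $l<k$ of these indices.
\end{lemma}

\begin{proof}
Adding $Ng^\beta_0(0)\le N\eta$ to the left-hand side gives
\[
\frac1{2\pi}\int_{-\pi}^\pi\chi_\beta\,\widehat K\,\Big|\sum_k e^{i(k\kappa+\Omega t_k)}\Big|^2\dd\kappa\ge0 .\qedhere
\]
\end{proof}

The next two lemmas say that slow radiation is almost periodic in time, and that a one-sided bound therefore controls its amplitude.

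\begin{lemma}[slow radiation is almost periodic]\label{lem:slow}
For each $S>0$ there is a constant $C_S$, independent of $\eta$, with the following property. Let $A\in\ell^\infty(\Z)$ have Fourier support in $\{|\kappa-\beta|\le2\eta\}$, and suppose that $|A_j|\le M(1+\eta|j-k|)$ for all $j$ and some $k$. Then
\[
\big|(e^{is\Omega(D)}A)_j-e^{is\Omega(\beta)}A_j\big|\le C_S\,\eta M(1+\eta|j-k|)
\qquad\text{for all } j\in\Z,\ 0\le s\le S .
\]
\end{lemma}

\begin{proof}
The difference equals $(m(D)A)_j$ with
\[
m(\kappa)=\big(e^{is\Omega(\kappa)}-e^{is\Omega(\beta)}\big)\,\chi\Big(\frac{\kappa-\beta}{2\eta}\Big).
\]
This symbol is supported in an interval of length $8\eta$ and satisfies $|m|\le C\eta$ and $|m'''|\le C\eta^{-2}$, where $C$ depends on $S$. Its Fourier coefficients thus obey $|m_n|\le C\eta^2(1+\eta|n|)^{-3}$, and hence $\sum_n|m_n|(1+\eta|n|)\le C\eta$. It remains to use $1+\eta|j-n-k|\le(1+\eta|n|)(1+\eta|j-k|)$.
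\end{proof}

\begin{lemma}[one-sided bounds control the amplitude]\label{lem:onesided}
There is $S_0>0$ such that every function $B(s)=\re\sum_{\beta\in\calZ}b_\beta e^{is\Omega(\beta)}$ satisfies
\[
\sum_{\beta\in\calZ}|b_\beta|\le5\max_{s\in I}B(s)
\]
on every closed interval $I$ of length $S_0$.
\end{lemma}

\begin{proof}
Let $b=\sum_\beta|b_\beta|$, choose $\beta$ with $|b_\beta|\ge b/2$, and set $w(s)=1+\cos(s\Omega(\beta)+\arg b_\beta)\ge0$. The frequencies are positive and distinct. Hence the mean of $w$ over $I$ is $1+O(1/S_0)$, while the mean of $wB$ is $|b_\beta|/2+O(b/S_0)$. The claim follows for large $S_0$.
\end{proof}

\subsection{Upper bound for the waiting times}

\begin{theorem}[velocity gap]\label{thm:gap}
There is a constant $T_0$, which is absolute for \eqref{eq:FPU} and depends only on $\omega$ for \eqref{eq:FK}, such that every moving single-interface solution with quiet data satisfies
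\[
t_{k+1}-t_k<T_0\qquad\text{for infinitely many } k .
\]
In particular, if $1/(t_{k+1}-t_k)$ converges to a limit $V$, then $V\ge1/T_0$.
\end{theorem}

\begin{proof}
\step{Choice of constants}
By Lemma \ref{lem:decay} there is $s_*>0$ with $g_1(s_*)=-\alpha<0$, and there is $S\ge s_*+S_0$ with
\begin{equation}\label{eq:late}
|g_1(s)|\le\alpha/10\qquad\text{for } S-S_0\le s\le S .
\end{equation}
Below, $C$ denotes constants that depend only on the lattice and on $S$. The number $\eta$ will be chosen small in terms of these constants, and we set $T_0:=\max\{T_\eta,S+5\}$.

Suppose for contradiction that $t_{k+1}-t_k\ge T_0$ for all $k\ge k_0$, where $k_0\ge1$. We absorb the kernels with $l<k_0$ into $q$. For $t_k\le t<t_{k+1}$, Lemma \ref{lem:decomp} then gives
\begin{equation}\label{eq:split}
p_j(t)=q_j(t)+f_j(t)+\re\sum_{\beta\in\calZ}A^\beta_j(t)
\end{equation}
with
\[
f_j(t):=-2\sum_{l=k_0}^k g^\fast_{j-l}(t-t_l),\qquad A^\beta_j(t):=-2\sum_{l=k_0}^k g^\beta_{j-l}(t-t_l).
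\]

\step{Bounds for $q$ and $f$}
For large $k$ we have $k\le t/4$, so $|j|>t/2$ implies $|j-k|\ge t/4$. Definition \ref{def:quiet} therefore yields
\begin{equation}\label{eq:q}
|q_j(t)-\bar q|\le\eta\,(1+\eta|j-k|)\qquad\text{for all } j\text{ and all large } k .
\end{equation}
In the sum for $f_j$ put $m=k-l$, so that $t-t_l\ge mT_\eta$. Lemma \ref{lem:fast} applies to all terms with $m\ge\max\{1,\eta|j-k|\}$, and together they contribute at most $\eta$. At most $1+\eta|j-k|$ terms remain, and for $j=k+1$ only the term $m=0$ remains. With \eqref{eq:size} we obtain
\begin{equation}\label{eq:f}
|f_j(t)|\le3(1+\eta|j-k|),\qquad |f_{k+1}(t)+2g_1(t-t_k)|\le5\eta .
\end{equation}

\step{Lower bound for $\bar q$}
The condition $u_k(t_k)=0$ means that $p_k(t)\to K_0$ as $t\nearrow t_k$, that is,
\[
K_0=q_k(t_k)-2\sum_{l=k_0}^{k-1}g_{k-l}(t_k-t_l).
\]
We average this identity over $k_0\le k<k_0+N$. The fast part contributes at most $\eta$ to the right-hand side by Lemma \ref{lem:fast}. Each of the at most two slow parts contributes at most $\eta$ by Lemma \ref{lem:positive}. Letting $N\to\infty$ we find
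\begin{equation}\label{eq:stress}
\bar q\ge K_0-3\eta ,
\end{equation}
and in particular $\bar q>0$ for small $\eta$.

\step{Bound for the slow radiation}
Fix a large $k$ and define
\[
M:=\sup_{j\in\Z}\frac{\sum_\beta|A^\beta_j(t_k)|}{1+\eta|j-k|}<\infty,
\qquad
B_j(s):=\re\sum_{\beta\in\calZ}A^\beta_j(t_k)\,e^{is\Omega(\beta)} .
\]
No transition occurs in $(t_k,t_k+S]$, so $A^\beta(t_k+s)=e^{is\Omega(D)}A^\beta(t_k)$ for $0\le s\le S$. Lemma \ref{lem:slow} gives
\begin{equation}\label{eq:B}
\Big|\re\sum_\beta A^\beta_j(t_k+s)-B_j(s)\Big|\le C\eta M(1+\eta|j-k|).
\end{equation}
We insert \eqref{eq:q}, \eqref{eq:f} and \eqref{eq:B} into \eqref{eq:split} and use the first two inequalities in \eqref{eq:sign}. This yields
\[
\pm B_j(s)\le(5+\bar q+C\eta M)(1+\eta|j-k|)\qquad\text{for } 0\le s\le S,
\]
with the upper sign for $j>k$ and the lower sign for $j\le k$. Lemma \ref{lem:onesided}, applied to $\pm B_j$, shows that $M\le5(5+\bar q+C\eta M)$. For small $\eta$ we conclude that
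\begin{equation}\label{eq:M}
M\le50+10\,\bar q .
\end{equation}

\step{Overshoot}
We now use the last inequality in \eqref{eq:sign}. By \eqref{eq:split}, \eqref{eq:q}, \eqref{eq:f}, \eqref{eq:B} and \eqref{eq:M} with $j=k+1$, it implies
\[
B_{k+1}(s)\le2g_1(s)+K_0-\bar q+C\eta(1+\bar q)\qquad\text{for } 0\le s\le S .
\]
For small $\eta$ the right-hand side decreases in $\bar q$, so \eqref{eq:stress} gives
\[
B_{k+1}(s)\le2g_1(s)+C\eta\qquad\text{for } 0\le s\le S .
\]
On the interval $[S-S_0,S]$ we combine this with \eqref{eq:late} and Lemma \ref{lem:onesided} and obtain $\sum_\beta|A^\beta_{k+1}(t_k)|\le\alpha+C\eta$. At $s=s_*$ it follows that
\[
-\alpha-C\eta\le B_{k+1}(s_*)\le-2\alpha+C\eta ,
\]
which is impossible for small $\eta$.
\end{proof}

A travelling wave has the transition times $t_l=lT$ with $l\in\Z$. Its speed $V=1/T$ is called \emph{nonresonant} if all positive roots of $\Omega(\kappa)=V\kappa$ are simple. For such speeds, the wave is \emph{causal} if
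\begin{equation}\label{eq:causal}
p_j(t)=\bar q-2\lim_{\eps\searrow0}\sum_{lT\le t}e^{-\eps(t-lT)}g_{j-l}(t-lT)
\end{equation}
for some constant $\bar q$. This is the usual selection by vanishing damping.

\begin{corollary}[no slow causal waves]\label{cor:causal}
There is no causal travelling wave with speed $V\le1/T_0$.
\end{corollary}

\begin{proof}
We repeat the previous proof with $k=0$ and $q\equiv\bar q$, summing over all $l\le0$ as in \eqref{eq:causal}. The series for $f_j$ converges absolutely by Lemma \ref{lem:fast} and satisfies \eqref{eq:f}. For $0\le t<T$ the slow part is
\[
A^\beta_j(t)=-\frac1\pi\lim_{\eps\searrow0}\int_{-\pi}^\pi
\frac{\chi_\beta\,\widehat K\,e^{i(j\kappa+\Omega t)}}{1-e^{-\eps T}e^{i(\kappa+T\Omega)}}\dd\kappa .
\]
By nonresonance, the zeros of $1-e^{i(\kappa+T\Omega)}$ in the support of $\chi_\beta$ are simple. The Sokhotski--Plemelj formula shows that the limit exists and is bounded in $j$, so $M<\infty$ and Lemma \ref{lem:slow} applies. Finally, the inequality $1+2\re\sum_{m\ge1}w^m\ge0$ for $|w|<1$ gives
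\[
2\re\sum_{m\ge1}e^{-\eps mT}g^\beta_m(mT)\ge-g^\beta_0(0)\ge-\eta .
\]
This replaces Lemma \ref{lem:positive} in the proof of \eqref{eq:stress}. The last two steps are unchanged.
\end{proof}

\section{Slow travelling waves in the Fermi--Pasta--Ulam chain}\label{sec:slow}

From now on we consider \eqref{eq:FPU}, for which $g_j(t)=J_{2j}(2t)$, and we assume $T\ge4$. A function $U$ as in \eqref{eq:wave} is a travelling wave if and only if
\begin{equation}\label{eq:lin}
U''=\Delta_T(U-\sgn),\qquad (\Delta_TW)(s):=W(s+T)-2W(s)+W(s-T),
\end{equation}
where $\sgn$ stands for the function $s\mapsto\sgn s$.

The real critical values of the functions $D_\pm(z):=T\sin z\pm z$ lie in $\pm\pi\vartheta(T)+\pi\Z$, with $\vartheta$ from \eqref{eq:x}. Hence all real zeros of $D_\pm$ are simple if $x(T)\ne0$, which we always assume. Let $z_1,\dots,z_N$ be the positive roots of $T|\sin z|=z$, and put
\begin{equation}\label{eq:modes}
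\nu_n:=\frac{2z_n}{T}\in(0,2],\qquad a_n:=\frac1{z_n\cot z_n-1},\qquad \calA:=\sum_{n=1}^N|a_n| .
\end{equation}
We have $|a_n|\ge1/(T+1)$ because $|z_n\cot z_n|\le T$. A bounded solution of $W''=\Delta_TW$ has Fourier support in $\{0,\pm\nu_1,\dots,\pm\nu_N\}$, so it is a trigonometric polynomial with these frequencies. Constants $C_\delta$ and $c_\delta>0$ depend only on $\delta$.

\subsection{Superposition of kernels}

For $s\in\R$ write $s=jT+\tau$ with $j\in\Z$ and $|\tau|\le T/2$. The kernels of all past transitions add up to
\begin{equation}\label{eq:F}
F(s):=\sum_{m\,:\,s+mT>0}g_m(s+mT)=\mathbf 1_{\{\tau>0\}}\,g_j(\tau)+R(s),
\qquad
R(s):=\sum_{l\ge1}g_{l-j}(lT+\tau).
\end{equation}

\begin{lemma}[bounds for the older kernels]\label{lem:R}
The series for $R$ converges locally uniformly. If $\delta\le x(T)\le1-\delta$ and $T$ is large in terms of $\delta$, then
\[
|R(s)|\le C_\delta T^{-1/4}\quad\text{for } |s|\le T^{7/4},
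\qquad
|R'(s)|\le C_\delta T^{-1/2}\quad\text{for } |s|\le1 .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:debye} with $n=l-j$ and $t=lT+\tau$. This is allowed for all large $l$, and for all $l\ge1$ if $|s|\le T^{7/4}$ and $T$ is large. In the latter case the error terms sum to $O(T^{-3/2})$.

Regard $l$ as a real variable. The amplitude $(t\sin\varphi)^{-1/2}=(t^2-n^2)^{-1/4}$ decreases in $l$ and is of order $(lT)^{-1/2}$. For the phase we compute
\[
\frac{\mathrm d\Lambda}{\mathrm dl}=2T\sin\varphi-2\varphi,\qquad \cos\varphi=\frac1T-\frac{s}{T(lT+\tau)} .
\]
Thus $\varphi$ tends monotonically to $\arccos(1/T)$. This is the point where the concave function $2T\sin\varphi-2\varphi$ attains its maximum $2\pi\vartheta(T)$. Consequently $\mathrm d\Lambda/\mathrm dl$ is monotone, and
\[
0\le2\pi\vartheta(T)-\frac{\mathrm d\Lambda}{\mathrm dl}\le\frac{Cs^2}{l^2T^3}.
\]
Suppose that the right-hand side is at most $\pi\delta$ for $l\ge L$, where $\delta\le x(T)\le1-\delta$. The Kusmin--Landau inequality and summation by parts then bound every partial sum of the main terms over $l\ge L$ by $C_\delta(LT)^{-1/2}$. This proves locally uniform convergence.

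For $|s|\le T^{7/4}$ we may take $L=T^{1/2}$, and the terms with $l<L$ contribute at most $C(L/T)^{1/2}=CT^{-1/4}$. For $|s|\le1$ we may take $L=1$ and apply the same argument to the differentiated series. By \eqref{eq:debye}, its amplitudes contain only the additional factor $2\sin\varphi$, which has bounded variation in $l$.
\end{proof}

We now replace one half of each kernel by its time reversal and define the odd function
\begin{equation}\label{eq:U0}
U_0(s):=\sgn s-F(s)+F(-s).
\end{equation}

\begin{lemma}[Fourier representation]\label{lem:fourier}
The function $U_0$ is a bounded $C^1$ solution of \eqref{eq:lin}, and
\begin{equation}\label{eq:pv}
U_0(s)=\frac1{\pi i}\pv\!\int_\R\frac{T^2\sin^2z}{z\,D_+(z)D_-(z)}\,e^{2izs/T}\dd z .
\end{equation}
Moreover,
\begin{equation}\label{eq:Q}
\sum_{m\in\Z}g_m(s+mT)=\frac{T}{T^2-1}+\sum_{n=1}^N|a_n|\cos\nu_ns .
\end{equation}
\end{lemma}

\begin{proof}
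Let $F_\eps$ be the sum in \eqref{eq:F} with the additional factors $e^{-\eps(s+mT)}$. By Abel's theorem, $F_\eps\to F$ locally uniformly. Put $\rho(\nu):=2\sin(\nu T/2)$. Since $\sum_mg_m(t)e^{im\nu T}=\cos(\rho t)$, we have
\[
\int_\R F_\eps(s)e^{-i\nu s}\dd s=\int_0^\infty e^{-(\eps+i\nu)t}\cos(\rho t)\dd t
=\frac12\sum_\pm\frac1{\eps+i(\nu\pm\rho)} .
\]
The functions $\nu\pm\rho(\nu)$ have finitely many real zeros, all of them simple. Letting $\eps\searrow0$ therefore gives
\[
\widehat F=\pv\frac{i\nu}{\rho^2-\nu^2}+\frac\pi2\sum_\pm\delta_0(\nu\pm\rho).
\]
The first term is odd and the second is even in $\nu$. The transform of $U_0$ is thus
\[
\pv\Big(\frac2{i\nu}-\frac{2i\nu}{\rho^2-\nu^2}\Big)=\pv\frac{2\rho^2}{i\nu(\rho^2-\nu^2)} .
\]
This implies \eqref{eq:lin}, and \eqref{eq:pv} follows with $z=\nu T/2$. The integrand in \eqref{eq:pv} has only simple real poles and decays like $|z|^{-3}$, so $U_0$ is bounded and of class $C^1$.

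The left-hand side of \eqref{eq:Q} equals $F(s)+F(-s)$ for $s\ne0$, and its transform is $\pi\sum_\pm\delta_0(\nu\pm\rho)$. At $\nu=0$ we have $|1\pm\rho'|=T\pm1$. Each pair $\{\nu_n,-\nu_n\}$ consists of zeros of exactly one of the two functions, whose derivative there has modulus $1/|a_n|$. This gives \eqref{eq:Q}.
\end{proof}

\begin{lemma}[far field]\label{lem:far}
We have
\begin{equation}\label{eq:far}
U_0(s)=\frac{T^2}{T^2-1}+\sum_{n=1}^Na_n\cos\nu_ns+E(s),\qquad E(s)\to0\quad\text{as } s\to+\infty .
\end{equation}
If $\delta\le x(T)\le1-\delta$ and $T$ is large in terms of $\delta$, then $|E(s)|\le CT^5\exp(-2sT^{-5/3})$ for all $s>0$.
\end{lemma}

\begin{proof}
Choose $h>0$ such that $D_\pm$ have no zeros in the strip $0<\im z\le h$, and move the contour in \eqref{eq:pv} to $\im z=h$. The half residues at $0$ and $\pm z_n$ produce the explicit terms in \eqref{eq:far}. The remaining integral $E(s)$ is $O(e^{-2hs/T})$.

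For the quantitative bound we show that $h=T^{-2/3}$ is admissible and that
\begin{equation}\label{eq:D}
|D_\pm(\xi+iy)|\ge y\qquad\text{for } \xi\in\R,\ 0<y\le h .
\end{equation}
Since $\im D_\pm(\xi+iy)=T\cos\xi\sinh y\pm y$, this holds if $|\cos\xi|\ge2/T$. Otherwise $\xi$ lies within $C/T$ of a real critical point $\xi_c$ of $D_\pm$, and $|D_\pm(\xi_c)|\ge\pi\delta$. Then
\[
|\re D_\pm(\xi+iy)|\ge|D_\pm(\xi)|-T(\cosh y-1)\ge\pi\delta-C/T-T^{-1/3}\ge y ,
\]
which proves \eqref{eq:D}. On the line $\im z=h$, the fraction in \eqref{eq:pv} is therefore bounded by $CT^2h^{-3}$ for $|\xi|\le4T$, and by $CT^2|\xi|^{-3}$ for $|\xi|\ge4T$. Its modulus has integral at most $CT^5$.
\end{proof}

By \eqref{eq:far}, the sign of $U_0$ at infinity is governed by the total amplitude $\calA$.

\begin{lemma}[total amplitude]\label{lem:A}
Uniformly in $x(T)\in(0,1)$ we have
\[
\calA=1+\sqrt{\frac2\pi}\;\frac{\zeta\big(\frac12,x(T)\big)}{(T^2-1)^{1/4}}+O\Big(\frac1T\Big).
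\]
\end{lemma}

\begin{proof}
Formula \eqref{eq:Q} at $s=0$ gives $\calA=1+2\sum_{m\ge1}g_m(mT)-T/(T^2-1)$. By \eqref{eq:debye},
\[
g_m(mT)=\frac{\cos\big(2\pi m\,x(T)-\pi/4\big)}{\sqrt{\pi m}\,(T^2-1)^{1/4}}+O\big((mT)^{-3/2}\big).
\]
The errors are summable, and Hurwitz's formula \eqref{eq:hurwitz} evaluates the sum of the main terms.
\end{proof}

\subsection{Existence and nonexistence of slow waves}

\begin{theorem}[existence of slow waves]\label{thm:existence}
For each $\delta>0$ there is $T_\delta$ such that \eqref{eq:FPU} has a travelling wave with speed $1/T$ whenever $T\ge T_\delta$ and $x_*+\delta\le x(T)\le1-\delta$. Its profile is odd and satisfies $U'(0)>0$ and $\inf_{s\ge1}U(s)>0$.
\end{theorem}

\begin{proof}
The slope of $U_0$ at $s=0$ is small and may have the wrong sign. We correct it by setting
\[
U:=U_0+\lambda H,\qquad H(s):=\sum_{n=1}^N|a_n|\sin\nu_ns,\qquad \lambda:=\lambda_\delta T^{-1/2},
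\]
with a constant $\lambda_\delta$ to be chosen. This is an odd bounded solution of \eqref{eq:lin}, so we only have to prove $U>0$ on $(0,\infty)$. The function $\zeta(\frac12,\cdot)$ is strictly decreasing, and hence Lemma \ref{lem:A} gives
\begin{equation}\label{eq:margin}
\calA\le1-c_\delta T^{-1/2}
\end{equation}
for large $T$. In particular, $|H|\le1$. From \eqref{eq:F} and \eqref{eq:U0} we also have
\begin{equation}\label{eq:near}
U_0(s)=1-\sgn(\tau)\,g_j(\tau)-R(s)+R(-s)\qquad\text{for } s=jT+\tau>0 .
\end{equation}

\step{The range $0<s\le1$}
Here $j=0$ and $g_0\le1$, so \eqref{eq:near} and Lemma \ref{lem:R} give $U_0(s)\ge-C_\delta T^{-1/2}s$. All terms of $H(s)$ are nonnegative, and those with $\nu_n\ge1$ are at least $s/(3(T+1))$. Each interval $(\pi l,\pi l+\pi/2)$ contained in $(T/2,T)$ contains a root $z_n$, so for large $T$ there are at least $T/8$ such terms. Hence $H(s)\ge s/30$. With $\lambda_\delta:=30(C_\delta+1)$ we obtain $U(s)\ge T^{-1/2}s$.

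\step{The range $1\le s\le T^{7/4}$}
For $j\ge1$ we have $|g_j|\le2^{-1/2}$, because $J_0^2+2\sum_{n\ge1}J_n^2=1$. For $j=0$ we have $\tau=s\ge1$, and $\sup_{s\ge1}|J_0(2s)|<1$. Thus \eqref{eq:near} and Lemma \ref{lem:R} yield
\[
U(s)\ge c-C_\delta T^{-1/4}-\lambda
\]
with an absolute constant $c>0$. The right-hand side is positive for large $T$.

\step{The range $s\ge T^{7/4}$}
In \eqref{eq:far}, the correction $\lambda H$ multiplies the amplitude of each harmonic by $\sqrt{1+\lambda^2}=1+O(1/T)$. Lemma \ref{lem:far} and \eqref{eq:margin} therefore give
\[
U(s)\ge1-\sqrt{1+\lambda^2}\,\calA-CT^5\exp\big(-2T^{1/12}\big)\ge\tfrac12c_\delta T^{-1/2}
\]
for large $T$.
\end{proof}

By Corollary \ref{cor:causal}, these waves are not causal once $T\ge T_0$. For the converse of Theorem \ref{thm:existence} we need to know that the harmonics in the far field can all be close to their minima at the same time.

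\begin{lemma}[generic independence of the frequencies]\label{lem:indep}
For all but countably many $T$, the numbers $\nu_1,\dots,\nu_N$ are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Fix an interval of periods $T$ on which $x(T)\ne0$. The roots $z_n$ are analytic functions of $T$ on this interval. It suffices to show that these functions are linearly independent, because each nontrivial rational relation then holds only on a discrete set.

Each $z_n$ is a local inverse of the function $z/|\sin z|$ on an interval $(\pi l,\pi l+\pi)$, where this function is strictly convex. It therefore continues analytically to all larger $T$, and as $V=1/T\to0$ it tends to a positive multiple of $\pi$. For small $V$ it coincides with $Z(\pi l,V)$ or $Z(\pi l,-V)$ for some $l\ge1$, where $Z(\xi,w)$ is the solution of
\[
Z=\xi+\arcsin(wZ)
\]
that is analytic near $w=0$. Different roots correspond to different pairs $(l,\pm)$. Lagrange's inversion formula gives
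\[
Z(\xi,w)=\xi+\sum_{r\ge1}\frac1{r!}\,\partial_\xi^{r-1}\big(\arcsin(w\xi)\big)^r=\xi+\sum_{k\ge1}P_k(\xi)\,w^k .
\]
The Taylor series of $\arcsin$ contains exactly the odd powers, with positive coefficients. Hence $P_k$ is an odd polynomial, of degree $k$ if $k$ is odd and of degree $k-1$ if $k$ is even. Each of the families $(P_k)_{k\text{ odd}}$ and $(P_k)_{k\text{ even}}$ thus spans all odd polynomials.

A finite relation $\sum_l\big(c_l^+Z(\pi l,V)+c_l^-Z(\pi l,-V)\big)\equiv0$ implies
\[
\sum_l\big(c_l^++(-1)^kc_l^-\big)P_k(\pi l)=0\qquad\text{for all } k\ge1 .
\]
Odd polynomials take arbitrary values at finitely many distinct positive points. It follows that $c_l^+\pm c_l^-=0$ for all $l$, so the relation is trivial.
\end{proof}

\begin{theorem}[nonexistence of slow waves]\label{thm:nonexistence}
There is a countable set $\mathcal N$ with the following property. For each $\delta>0$ there is $T_\delta$ such that \eqref{eq:FPU} has no travelling wave with speed $1/T$ if $T\ge T_\delta$, $T\notin\mathcal N$ and $x(T)\le x_*-\delta$.
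\end{theorem}

\begin{proof}
Let $\mathcal N$ consist of the periods with $x(T)=0$ and of the exceptions from Lemma \ref{lem:indep}. If $U$ is a travelling wave, then so is $\frac12(U(s)-U(-s))$, and we may assume that $U$ is odd. Then $U-U_0$ is an odd bounded solution of the homogeneous equation, so $U=U_0+\sum_nb_n\sin\nu_ns$ with real coefficients $b_n$. Lemma \ref{lem:far} and Kronecker's approximation theorem give
\[
0\le\liminf_{s\to+\infty}U(s)=\frac{T^2}{T^2-1}-\sum_{n=1}^N\sqrt{a_n^2+b_n^2}\le\frac{T^2}{T^2-1}-\calA .
\]
On the other hand, Lemma \ref{lem:A} yields $\calA\ge1+c_\delta T^{-1/2}$ for large $T$. This is a contradiction.
\end{proof}

Since $\vartheta'(T)\to1/\pi$ as $T\to\infty$, the periods for which $x(T)$ lies in a given subinterval of $(0,1)$ have asymptotic density equal to the length of that subinterval. Letting $\delta\to0$ in the two theorems gives our final result.

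\begin{corollary}[density of admissible periods]
The set of all $T$ for which \eqref{eq:FPU} has a travelling wave with speed $1/T$ has asymptotic density $1-x_*$.
\end{corollary}

\appendix
\section{The discrete wave kernel}\label{sec:kernel}

\begin{lemma}[decay and change of sign]\label{lem:decay}
For both lattices and every $\psi\in\ell^2(\Z)$ we have $\|e^{it\Omega(D)}\psi\|_\infty\to0$ as $t\to\infty$. In particular, $\|g(t)\|_\infty\to0$. Moreover, $g_1$ takes negative values on $(0,\infty)$.
\end{lemma}

\begin{proof}
There are only finitely many points of the circle at which $\Omega$ is not smooth or $\Omega''$ vanishes. If $\widehat\psi$ is smooth and vanishes near these points, van der Corput's lemma \cite[Chapter VIII]{St93} gives the bound $Ct^{-1/2}$, uniformly in $j$. Such $\psi$ are dense in $\ell^2$, and $e^{it\Omega(D)}$ is unitary, so the first claim follows. It applies to the kernel because $g(t)=\re\,e^{it\Omega(D)}K$.

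For \eqref{eq:FPU}, the function $g_1(t)=J_2(2t)$ changes sign. For \eqref{eq:FK} we have $g_1(0)=K_1>0$, whereas $\Omega\ge\omega$ implies
\[
\int_0^\infty e^{-\eps t}g_1(t)\dd t=\frac1{2\pi}\int_{-\pi}^\pi\frac{\eps\,\widehat K\cos\kappa}{\eps^2+\Omega^2}\dd\kappa\to0\qquad\text{as }\eps\searrow0 .
\]
Hence $g_1$ cannot be nonnegative.
\end{proof}

In \S\ref{sec:slow} we use three classical results.

\medskip\noindent
\emph{Debye's formula} \cite[\S8.4]{Wa44}. For integers $n$ and $t\ge1$ with $|n|\le t/2$, set $\varphi=\arccos(n/t)$ and $\Lambda=2t\sin\varphi-2n\varphi$. Then $g_n(t)=J_{2n}(2t)$ satisfies
\begin{equation}\label{eq:debye}
g_n(t)=\frac{\cos(\Lambda-\pi/4)}{\sqrt{\pi t\sin\varphi}}+O(t^{-3/2}),
\qquad
\dot g_n(t)=-\frac{2\sin\varphi\,\sin(\Lambda-\pi/4)}{\sqrt{\pi t\sin\varphi}}+O(t^{-3/2}),
\end{equation}
with absolute constants. The uniformity follows by applying the method of stationary phase to $g_n(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(2t\sin\phi-2n\phi)}\dd\phi$, whose critical points $\pm\varphi$ are uniformly nondegenerate in this range.

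\medskip\noindent
\emph{The Kusmin--Landau inequality} \cite[Theorem 2.1]{GK91}. If $\Lambda'$ is continuous and monotone on an interval $I$ and has distance at least $d>0$ from $2\pi\Z$, then $\big|\sum_{l\in I\cap\Z}e^{i\Lambda(l)}\big|\le C/d$ with an absolute constant $C$.

\medskip\noindent
\emph{Hurwitz's formula} \cite[Theorem 12.6]{Ap76}. For $0<x<1$,
\begin{equation}\label{eq:hurwitz}
\zeta\big(\tfrac12,x\big)=\sqrt2\,\sum_{m\ge1}\frac{\cos(2\pi mx-\pi/4)}{\sqrt m}.
\end{equation}
Since $\partial_x\zeta(\frac12,x)=-\frac12\zeta(\frac32,x)<0$, this function decreases strictly from $+\infty$ to $\zeta(\frac12)<0$. It therefore has exactly one zero $x_*$ in $(0,1)$.

\begin{thebibliography}{HMSZ13}\small

\bibitem[AC65]{AC65}
W.~Atkinson and N.~Cabrera.
Motion of a Frenkel--Kontorowa dislocation in a one-dimensional crystal.
\emph{Phys. Rev.} 138:A763--A766, 1965.

\bibitem[Ap76]{Ap76}
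T.~M. Apostol.
\emph{Introduction to Analytic Number Theory}. Springer, 1976.

\bibitem[EW77]{EW77}
Y.~Y. Earmme and J.~H. Weiner.
Dislocation dynamics in the modified Frenkel--Kontorova model.
\emph{J. Appl. Phys.} 48, 1977.

\bibitem[GK91]{GK91}
S.~W. Graham and G.~Kolesnik.
\emph{Van der Corput's Method of Exponential Sums}. Cambridge University Press, 1991.

\bibitem[HH13]{HH13}
M.~Helmers and M.~Herrmann.
Interface dynamics in discrete forward-backward diffusion equations.
\emph{Multiscale Model. Simul.} 11, 2013. arXiv:1304.1693.

\bibitem[HMSZ13]{HMSZ13}
M.~Herrmann, K.~Matthies, H.~Schwetlick, and J.~Zimmer.
Subsonic phase transition waves in bistable lattice models with small spinodal region.
\emph{SIAM J. Math. Anal.} 45, 2013. arXiv:1206.0268.

\bibitem[HSZ11]{HSZ11}
M.~Herrmann, H.~Schwetlick, and J.~Zimmer.
On selection criteria for problems with moving inhomogeneities.
arXiv:1011.4596, 2011.

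\bibitem[KT03]{KT03}
O.~Kresse and L.~Truskinovsky.
Mobility of lattice defects: discrete and continuum approaches.
\emph{J. Mech. Phys. Solids} 51:1305--1332, 2003.

\bibitem[MG95]{MG95}
M.~Marder and S.~Gross.
Origin of crack tip instabilities.
\emph{J. Mech. Phys. Solids} 43:1--48, 1995.

\bibitem[PK84]{PK84}
M.~Peyrard and M.~D. Kruskal.
Kink dynamics in the highly discrete sine-Gordon system.
\emph{Physica D} 14:88--102, 1984.

\bibitem[RV13]{RV13}
P.~Rosakis and A.~Vainchtein.
New solutions for slow moving kinks in a forced Frenkel--Kontorova chain.
\emph{J. Nonlinear Sci.} 23, 2013. arXiv:1205.3006.

\bibitem[SCC05]{SCC05}
L.~Slepyan, A.~Cherkaev, and E.~Cherkaev.
Transition waves in bistable structures. II. Analytical solution: wave speed and energy dissipation.
\emph{J. Mech. Phys. Solids} 53:407--436, 2005.

\bibitem[SSZ12]{SSZ12}
H.~Schwetlick, D.~C. Sutton, and J.~Zimmer.
Nonexistence of slow heteroclinic travelling waves for a bistable Hamiltonian lattice model.
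\emph{J. Nonlinear Sci.} 22, 2012.

\bibitem[St93]{St93}
E.~M. Stein.
\emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem[SZ09]{SZ09}
H.~Schwetlick and J.~Zimmer.
Existence of dynamic phase transitions in a one-dimensional lattice model with piecewise quadratic interaction potential.
\emph{SIAM J. Math. Anal.} 41:1231--1271, 2009.

\bibitem[TV05]{TV05}
L.~Truskinovsky and A.~Vainchtein.
Kinetics of martensitic phase transitions: lattice model.
\emph{SIAM J. Appl. Math.} 66:533--553, 2005.

\bibitem[Wa44]{Wa44}
G.~N. Watson.
\emph{A Treatise on the Theory of Bessel Functions}. Second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
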